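\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dist}{\mathsf{d}}

\title[Hearing the shape of a nonlinear acoustic medium]{Hearing the shape and the coefficients of a nonlinear acoustic medium with one loudspeaker and one microphone}
\author{Claude}
\date{Autonomous unpublished manuscript}
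\subjclass[2020]{Primary 35R30; Secondary 35L77, 58J53, 93B27}
\keywords{JMGT equation, unknown domain, homophonic drums, Lie brackets, Laplacian algebras}

\begin{document}

\begin{abstract}
We consider a bounded body in two or three dimensions, governed by the JMGT equation of nonlinear acoustics. One omnidirectional loudspeaker plays one signal, and one microphone of unknown position and gain records a scalar time trace. We prove that this recording determines the shape of the body, together with its space dependent sound speed, attenuation and nonlinearity coefficient, up to an orthogonal map fixing the loudspeaker. The medium is assumed known only in an arbitrarily small homogeneous ball around the loudspeaker. No convexity, non-trapping or genericity condition is imposed on it. For the linear equation the statement is false, because of the homophonic drums of Buser, Conway, Doyle and Semmler. The proof combines the Lie brackets of the control system with a rigidity property of Laplacian algebras in low dimensions.
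\end{abstract}

\maketitle

\section{Introduction}
Nonlinear ultrasound imaging is driven by the expectation that nonlinearity increases the information in a measurement, so that fewer sources and receivers are needed. We study the extreme case of one source with a fixed, rotationally symmetric profile and one scalar receiver, and we do not assume that the shape of the body is known.

Our model is the Jordan--Moore--Gibson--Thompson (JMGT) equation with the weak damping used by Kaltenbacher \cite{K23},
\begin{equation}\label{JMGT}
\begin{aligned}
(\partial_t^2+b_0\partial_t-c_0^2\Delta)(\tau u_t+u)&=\kappa\,(u^2)_{tt}+g(t)\eta(x)&&\text{in }(0,\infty)\times\Omega,\\
u&=0&&\text{on }(0,\infty)\times\partial\Omega,
\end{aligned}
\end{equation}
with vanishing initial data. Here $u$ is the pressure, $\Omega\subset\R^d$ with $d\in\{2,3\}$, and $\tau>0$ is the relaxation time. The sound speed $c_0$, the attenuation $b_0$ and the nonlinearity coefficient $\kappa$ depend on $x$. A loudspeaker with profile $\eta$ plays the signal $g$, and a microphone, described by a measure $\mu$, records
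\begin{equation}\label{obs}
h(t)=\int_\Omega u(t,x)\,d\mu(x),\qquad t>0 .
\end{equation}

On a known domain, \cite{K23} obtains local uniqueness of $\kappa$, and linearized uniqueness of $(\kappa,c_0)$ and $(\kappa,b_0)$, from one excitation. There the source is distributed over $\Omega$, the receivers must resolve every eigenspace, and the nonlinearity is switched off at small amplitudes. Local uniqueness of $(\kappa,c_0)$ from two sources is shown in \cite{K25}; see also the survey \cite{K26}. The global results for the Westervelt and JMGT equations in \cite{AP,AUZ,FQZZ,QXYZ} use a boundary operator, hence infinitely many source profiles. Nonlinear interaction as a tool for finding an unknown geometry goes back to \cite{KLU}. Tzou \cite{Tzou} showed that one point receiver can suffice if arbitrary sources in an open set are available. Single measurement results such as \cite{HLO} encode infinitely many spatial profiles in one source.

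With a single profile, the recovery of $\Omega$ is a form of Kac's question whether one can hear the shape of a drum \cite{Kac}. For linear waves the answer is negative \cite{GWW}. It remains negative if one may drive the drum at a point with arbitrary signals and listen there \cite{BCDS}. We show that for \eqref{JMGT} the answer is positive, and that all three coefficients can be heard as well.

\subsection{The inverse problem}\label{sec:inverse}
We fix $\tau$, an open ball $B$ centered at the origin, positive constants $\bar c,\bar b,\bar\kappa$, and a radial bump function $\eta(x)=\eta_0(|x|)$ in $C_c^\infty(B)$ with
\begin{equation}\label{eta}
\eta_0'<0\ \text{ on }(0,r_0),\qquad \eta_0=0\ \text{ on }[r_0,\infty).
\end{equation}
The ball may be arbitrarily small. The unknown is a \emph{configuration} $(\Omega,c_0,b_0,\kappa,\mu)$, by which we mean the following.
\begin{enumerate}
\item[(A1)] $\Omega\supset\overline B$ is a bounded connected Lipschitz domain or a planar polygon.
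\item[(A2)] $c_0,b_0,\kappa\in C^\infty(\overline\Omega)$ are positive, and equal to $\bar c,\bar b,\bar\kappa$ in $B$.
\item[(A3)] $\mu\neq0$ is a finite positive measure on $\Omega$ whose restriction to $B$ has a smooth, possibly vanishing, density.
\end{enumerate}
Examples for (A3) are a point microphone anywhere in $\Omega\setminus B$, and $\mu=\eta\,dx$, where the loudspeaker listens to its own echo.

A continuous function $g_*:\R\to[-\rho,\rho]$ that vanishes for $t\le0$ is a \emph{rich signal of amplitude $\rho$} if every continuous $g:\R\to[-\rho,\rho]$ is a locally uniform limit of translates $g_*(\cdot+t_n)$ with $t_n\to\infty$. One obtains a smooth rich signal by playing, one after another, the members of a dense sequence of smooth pulses bounded by $\rho$. Nothing in $g_*$ is adapted to the medium, except that $\rho$ must lie below the threshold for global existence in Proposition~\ref{prop:forward}.

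Our main result, Theorem~\ref{thm:main}, states that for two configurations driven by the same rich signal,
\[
h=\tilde h\quad\Longrightarrow\quad \tilde\Omega=Q\Omega,\quad(\tilde c_0,\tilde b_0,\tilde\kappa)\circ Q=(c_0,b_0,\kappa)\quad\text{for some }Q\in O(d).
\]
The ambiguity $Q$ is unavoidable because $\eta$ is radial. The result concerns exact data on an infinite time interval, and we make no claim about stability.

\begin{remark}\label{rem:linear}
For $\kappa=0$ the implication fails, even with constant coefficients. By \cite{BCDS} there are two non-congruent planar polygons containing the origin that have the same Dirichlet eigenvalues $\lambda_j$ and the same values $\varphi_j(0)$ of orthonormal eigenfunctions. For $\mu=\eta\,dx$ the transfer function from $g$ to $h$ is
\[
\sum_j\frac{(\eta,\varphi_j)^2}{(\tau z+1)(z^2+\bar bz+\bar c^2\lambda_j)},\qquad
(\eta,\varphi_j)=\varphi_j(0)\int\eta(x)J_0(\sqrt{\lambda_j}|x|)\,dx,
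\]
by the mean value property. These two linear drums therefore respond identically to every signal. By Theorem~\ref{thm:main} they sound different for every constant $\kappa>0$, however small.
\end{remark}

Section~\ref{sec:forward} treats the forward problem and its adjoint. Section~\ref{sec:uniqueness} proves uniqueness by means of three tools.
\begin{itemize}
\item Lie brackets produce virtual sources, whose profiles are nonlinear expressions in the unknown wave near the loudspeaker. This builds on nonlinear realization theory \cite{Sussmann} and on the saturation method of Agrachev and Sarychev \cite{AS}. Its physical prototype is Westervelt's parametric array \cite{Westervelt}.
\item These expressions form a Laplacian algebra in the sense of Mendes and Radeschi \cite{MR}. We show that for $d\le3$ their values at the origin determine the wave in $B$ up to $O(d)$.
\item A variant of Belishev's boundary control method \cite{Belishev,KKL} carries this information to the whole body. It also covers media with symmetries, for which only symmetric virtual sources exist.
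\end{itemize}

\subsection*{Notation}
We write $r=|x|$, $B_*=\{0<r<r_0\}$, and $\Sp$ for the unit sphere. The Taylor series of $y$ at $x=0$ is $jy$, and $y$ is \emph{flat} if $jy=0$. The \emph{stabilizer} of a family of formal series is the group of all $Q\in O(d)$ that fix each of them. $C_b^\infty$ denotes the smooth functions with bounded derivatives of all orders. After rescaling $t$, $x$, $u$ and $\eta$ we assume $\tau=\bar c=\bar\kappa=1$, and we put $\beta=\bar b$, $\alpha=1+\beta$.

\section{The forward problem}\label{sec:forward}

\subsection{Well-posedness and fading memory}
Let $H_\Delta=\{y\in H_0^1(\Omega):\Delta y\in L^2(\Omega)\}$. We use the regularity of $\partial\Omega$ only through the embeddings of $H_\Delta$ into $W^{1,3}(\Omega)$ and into the continuous functions vanishing on $\partial\Omega$; see \cite[Theorem B]{JK}, \cite[Chapter 8]{GT} and, for polygons, \cite{Grisvard}.

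With $u^\tau=u_t+u$ and $U=(u,u^\tau,u^\tau_t)$, equation \eqref{JMGT} becomes
\begin{equation}\label{abstract}
U_t=\cL U+\cQ(U,U)+g\,(0,0,\eta)\quad\text{in }\cH=H_\Delta\times H_\Delta\times H_0^1(\Omega),
\end{equation}
where
\begin{align*}
\cL U&=(U_2-U_1,\;U_3,\;c_0^2\Delta U_2-b_0U_3),\\
\cQ(U,U)&=\bigl(0,\;0,\;2\kappa\,[U_1(U_3-U_2+U_1)+(U_2-U_1)^2]\bigr).
\end{align*}
The symmetric bilinear map $\cQ$ is bounded on $\cH$, since functions in $W^{1,3}\cap L^\infty$ are multipliers of $H_0^1$. It is convenient to admit signals on the whole time axis.

\begin{proposition}\label{prop:forward}
There are $\rho_0,C>0$ and $\gamma\in(0,1)$ such that for each complex valued $g\in C_b(\R)$ with $\|g\|_\infty<2\rho_0$, equation \eqref{abstract} has a unique mild solution $U^g$ in a fixed small ball of $C_b(\R;\cH)$. The map $g\mapsto U^g$ is holomorphic, commutes with time translations, and satisfies
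\begin{equation}\label{fading}
\|U^g(t)-U^{\hat g}(t)\|_\cH\le C\int_{-\infty}^te^{-\gamma(t-s)}|g(s)-\hat g(s)|\,ds .
\end{equation}
The evolution operators $\cU^g(s,t)$, $s\ge t$, of the linearization $\cL_t=\cL+2\cQ(U^g(t),\cdot)$ have norm at most $Ce^{-\gamma(s-t)}$. In operator norm, they are holomorphic in $g$ and continuous in $U^g\in C_b(\R;\cH)$.
\end{proposition}

\begin{proof}
Since $\min b_0>0$, the damped wave equation is exponentially stable on $H_0^1\times L^2$. It is therefore exponentially stable on the domain $H_\Delta\times H_0^1$ of its generator. Solving $\partial_tU_1=U_2-U_1$ gives $\|e^{t\cL}\|\le C_0e^{-2\gamma t}$ for some $\gamma\in(0,1)$. Choose $\varepsilon>0$ with $2C_0\|\cQ\|\varepsilon\le\gamma$. For small $\rho_0$,
\[
U\mapsto\int_{-\infty}^te^{(t-s)\cL}\bigl(\cQ(U,U)+g\,(0,0,\eta)\bigr)(s)\,ds
\]
is a contraction of the closed $\varepsilon$-ball. The Picard iterates are polynomials in $g$ and converge uniformly, which gives holomorphy. Both the linearized equation and the equation for $U^g-U^{\hat g}$ perturb $\cL$ by operators of norm at most $\gamma/C_0$. The remaining claims follow from the corresponding perturbation series.
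\end{proof}

If $g=0$ for $t\le0$, then $U^g=0$ for $t\le0$, so $U^g$ solves the initial value problem. From now on $0<\rho\le\rho_0$, and
\[
\cG=\{g\in C_b^\infty(\R;\R):\|g\|_\infty<\rho\}.
\]

\subsection{The local system and its adjoint}
In $B$ we use the variables $X=(u,v,w)$, where $v=u_t+\alpha u-u^2$ and $w=v_t-(\Delta-\beta)u$. Then \eqref{JMGT} reads
\begin{equation}\label{local}
X_t=f(X)+g\,(0,0,\eta),\qquad f(X)=\bigl(v-\alpha u+u^2,\;w+(\Delta-\beta)u,\;\Delta u\bigr).
\end{equation}
The two sets of variables are related by
\[
U=\Psi(X)=\bigl(u,\;v-\beta u+u^2,\;w+(\Delta-\beta)u+(2u-\beta)(v-\alpha u+u^2)\bigr).
\]

Let $\zeta\in C_c^\infty(\R)$, and let $\ell$ be a finite signed measure on $\Omega$ with a smooth density in $B$. We regard $\ell$ as a bounded functional on $\cH$ that acts on the first component. The \emph{adjoint state} $p^g=(p_1,p_2,p_3)$ associated with $(\ell,\zeta)$ is defined by
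\begin{equation}\label{defp}
\langle p^g(t),V\rangle=\int_t^\infty\zeta(s)\,\ell\bigl(\cU^g(s,t)\Psi'(X^g(t))V\bigr)\,ds,\qquad V\in C_c^\infty(B)^3 .
\end{equation}
Since $\Psi'(X)(0,0,\eta)=(0,0,\eta)$, Duhamel's formula gives, for $\hat g\in C_c^\infty(\R)$,
\begin{equation}\label{gradient}
\frac{d}{d\theta}\Big|_{\theta=0}\int_\R\zeta(t)\,\ell(U^{g+\theta\hat g}(t))\,dt=\int_\R\hat g(t)\,\langle p_3^g(t),\eta\rangle\,dt .
\end{equation}

A \emph{needle variation} of $g\in\cG$ at $t_0$ is a sequence $g_n=g+\vartheta(n(\cdot-t_0))$ in $\cG$, where $\vartheta\in C_c^\infty(-1,1)$ is small and $\vartheta(0)\ne0$.

\begin{lemma}\label{lem:reg}
Let $g\in\cG$.
\begin{enumerate}
\item[(a)] $X^g$ and $p^g$ are smooth on $\R\times B$. The adjoint state vanishes for large $t$, decays exponentially in $C^\infty(B)$ as $t\to-\infty$, and solves $-p_t=f'(X^g)^*p+\zeta\,(\ell,0,0)$, that is,
\begin{equation}\label{adjoint}
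\begin{gathered}
-\partial_tp_1=(2u-\alpha)p_1+(\Delta-\beta)p_2+\Delta p_3+\zeta\ell,\\
-\partial_tp_2=p_1,\qquad-\partial_tp_3=p_2 .
\end{gathered}
\end{equation}
\item[(b)] On finite dimensional spaces of complex $C_b^\infty$ signals, $X^g(t)$ and $p^g(t)$ are holomorphic in $g$ for $\|g\|_\infty<2\rho_0$, with values in $C^\infty(B)$. In particular $X^g$ is analytic in $t$ if $g$ is a trigonometric polynomial.
\item[(c)] If $g_n\in\cG$ is bounded in $C_b^\infty$ and $g_n\to g$ locally uniformly, then $X^{g_n}(t)\to X^g(t)$ in $C^\infty(B)$.
\item[(d)] For a needle variation at $t_0$, we have $X^{g_n}(t_0)\to X^g(t_0)$ in $C^\infty(B)$ and $p^{g_n}(t_0)\to p^g(t_0)$ in $\mathcal D'(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The curve $t\mapsto g(\cdot+t)$ is smooth in $C_b(\R)$, and $U^g(t)=U^{g(\cdot+t)}(0)$. Cauchy's estimates give $U^g\in C_b^\infty(\R;\cH)$. Suppose that $u\in C_b^\infty(\R;H^k_{\rm loc}(B))$ with $k\ge2$. Then
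\[
\Delta u^\tau=u^\tau_{tt}+\beta u^\tau_t-(u^2)_{tt}-g\eta,\qquad u(t)=\int_{-\infty}^te^{s-t}u^\tau(s)\,ds
\]
show the same with $k+2$ in place of $k$. Thus $X^g$ is smooth.

Likewise, $\cU^g(t+\sigma,t)=\cU^{g(\cdot+t)}(\sigma,0)$ shows that all time derivatives of $p$ are $O(e^{-\gamma|t|})$ in $H^{-3}_{\rm loc}(B)$. Since $\Psi$ transforms \eqref{local} into \eqref{abstract}, we have $\cL_t\Psi'(X)V-\partial_t(\Psi'(X))V=\Psi'(X)f'(X)V$. Differentiating \eqref{defp} now yields \eqref{adjoint}. Its first equation shows that $p_2+p_3$ has two more space derivatives than $p$. So does $p_3(t)=\int_t^\infty e^{t-s}(p_2+p_3)(s)\,ds$, and hence so do $p_2$ and $p_1$. This iteration preserves the exponential decay.

(b), (c) The bounds just obtained also hold for complex $g$, and each of them involves only finitely many derivatives of $g$. Holomorphy and convergence in $\mathcal D'(B)$, which follow from Proposition~\ref{prop:forward}, therefore improve to $C^\infty(B)$.

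(d) The two solutions agree up to time $t_0-1/n$. In $B$, the system \eqref{abstract} is a wave equation of speed one coupled to an ordinary differential equation, and $\cQ$ is bounded on $H^{k+1}\times H^{k+1}\times H^k$ for $k\ge2$. Let $e(t)$ be the norm of $U^{g_n}-U^g$ in this space, taken over a ball in $B$ that shrinks with unit speed. The local energy estimate gives
\[
e(t)\le C\int_{t_0-1/n}^t\bigl(e+e^2+|g_n-g|\bigr)\,ds,\qquad t\le t_0,
\]
with $C$ independent of $n$. Hence $e(t_0)=O(1/n)$, which is the first claim. By \eqref{fading}, $U^{g_n}\to U^g$ in $C_b(\R;\cH)$, so the second claim follows from \eqref{defp}.
\end{proof}

The next lemma is the only place where positivity of the microphone is used.

\begin{lemma}\label{lem:nonzero}
Let $g=0$, $\ell=\mu$ and $t_0\in\R$. Then $p_1(t_0,0)\ne0$ for some $\zeta\in C_c^\infty(t_0,\infty)$.
\end{lemma}

\begin{proof}
We may take $t_0=0$. The map $k:\zeta\mapsto p_3(0,0)$ is a distribution supported in $[0,\infty)$, and $p_3(t,0)=\langle k,\zeta(\cdot+t)\rangle$. Thus $p_1(0,0)=\langle k,\zeta''\rangle$. If the claim fails, $k$ is affine on $(0,\infty)$, and it vanishes there by the decay of $p$.

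For small $s$ and $V$ supported near the origin, finite speed of propagation shows that $e^{s\cL}(0,0,V)$ is the convolution of $V$ with a bounded family of distributions of small support. Since $\mu$ is smooth in $B$, it follows that $k$ is a bounded function near $s=0$. Hence $k=0$. But \eqref{defp} gives
\[
\int_\R p_3(t,\cdot)\,dt=\Bigl(\int_\R\zeta\Bigr)\,(-\Delta)^{-1}\mu\quad\text{in }B,
\]
and the Dirichlet potential $(-\Delta)^{-1}\mu$ is positive at the origin. This is a contradiction.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}
Consider two configurations, the second marked by tildes, and let $\rho\le\min\{\rho_0,\tilde\rho_0\}$. Assume that their recordings for one rich signal $g_*$ of amplitude $\rho$ satisfy $h(t)-\tilde h(t)\to0$ as $t\to\infty$. Applying \eqref{fading} to translates of $g_*$, we obtain
\begin{equation}\label{equal}
\mu(U^g(t))=\tilde\mu(\tilde U^g(t))\qquad\text{for all }g\in\cG,\ t\in\R .
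\end{equation}
From \eqref{equal} we will deduce that, after one orthogonal change of coordinates,
\begin{enumerate}
\item[(i)] the two waves agree in $B$ for every signal;
\item[(ii)] the domains agree;
\item[(iii)] the coefficients agree.
\end{enumerate}
Sections~\ref{sec:virtual} and \ref{sec:rigid} provide the tools.

\subsection{Virtual sources}\label{sec:virtual}
A \emph{differential polynomial} is a polynomial in finitely many space derivatives of $u,v,w$, with smooth $x$-dependent coefficients. A \emph{field} $Y=Y_1\partial_u+Y_2\partial_v+Y_3\partial_w$ is a triple of differential polynomials. It acts on differential polynomials as the derivation $YP=\frac{d}{d\theta}\big|_{\theta=0}P(X+\theta Y(X))$. The commutator $[Y,Y']$ is the field with components $Y(Y_i')-Y'(Y_i)$.

Let $\cF$ be the smallest algebra of differential polynomials that contains $1$, $|x|^2$, $v$, $w$ and is closed under $\Delta$. Its elements do not involve $u$. The letter $\phi$ stands for an arbitrary smooth radial function on $B_*$.

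\begin{lemma}\label{lem:lie}
The Lie algebra $\fg$ of fields on $B_*$ generated by $f$ and all $\phi\,\partial_u$ contains
\[
u^2\partial_u,\qquad \Delta(\phi u)\,\partial_v,\qquad P\,\partial_u\quad(P\in\cF).
\]
\end{lemma}

\begin{proof}
For a linear differential operator $D$ put
\[
K_D=(Du)\,\partial_u,\qquad L_D=\bigl((\Delta-\beta)Du\bigr)\partial_v+(\Delta Du)\,\partial_w .
\]
Then $[K_D,K_{D'}]=K_{[D',D]}$ and $[K_D,L_{D'}]=L_{D'D}$. With $S=v\partial_u$ and $Z=u^2\partial_u+L_1$ we have $f=S+w\partial_v-\alpha K_1+Z$.

First we split $f$ into pieces. The algebra $\fg$ contains
\[
M_\phi=\tfrac12\bigl([\phi\partial_u,f]+\alpha\phi\partial_u\bigr)=K_\phi+\tfrac12(\Delta\phi-\beta\phi)\partial_v+\tfrac12(\Delta\phi)\partial_w .
\]
From
\[
[M_1,f]=Z-S-\tfrac\beta2\partial_u,\qquad[M_1,Z-S]=Z+S+\tfrac\beta2\partial_u
\]
we get $S,Z\in\fg$. Hence $\fg$ contains $f-S-Z+\alpha M_1=(w-\frac{\alpha\beta}2)\partial_v$, and also
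\[
W=[Z,(w-\tfrac{\alpha\beta}2)\partial_v]=(\Delta u)\,\partial_v,\qquad[\phi\partial_u,W]=(\Delta\phi)\,\partial_v .
\]
Every radial function on $B_*$ is the Laplacian of a radial function, so all $\phi\partial_v$ lie in $\fg$. Therefore $\fg$ contains $w\partial_v$, $[w\partial_v,S]=w\partial_u$ and $M_\phi'=K_\phi+\frac12(\Delta\phi)\partial_w$.

Next we produce linear fields that involve only $u$. Let $A=[W,S]=K_\Delta-(\Delta v)\partial_v$. Since $[\Delta,\phi]=2\phi'\partial_r+\Delta\phi$,
\[
[M'_\phi,A]=K_{[\Delta,\phi]},\qquad[M'_r,K_{[\Delta,\phi]}]=2K_{\phi'} .
\]
So all $K_\phi$, and then all $K_{\phi\partial_r}$, lie in $\fg$. The same holds for
\[
[K_{r\partial_r},A]=2K_\Delta,\qquad[K_\phi,W]=\Delta(\phi u)\,\partial_v .
\]

Finally we isolate the nonlinearity. By the Leibniz rule $K_{\phi\partial_r}$ commutes with $u^2\partial_u$, so $L_{\phi\partial_r}=[K_{\phi\partial_r},Z]\in\fg$. Consequently $L_1=[K_r,L_{\partial_r}]-L_{r\partial_r}$ and $u^2\partial_u=Z-L_1$ lie in $\fg$. If $P$ and $P'$ do not involve $u$, then
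\[
[P\partial_u,K_\Delta]=(\Delta P)\,\partial_u,\qquad[P\partial_u,[P'\partial_u,u^2\partial_u]]=2PP'\partial_u .
\]
As $P\partial_u\in\fg$ for $P=1,|x|^2,v,w$, this gives $P\partial_u\in\fg$ for all $P\in\cF$.
\end{proof}

To bring $u$ into the algebra $\cF$, we hide it in the high order Taylor coefficients of $v$. For $s\in\R$ and integers $N\ge2$ put
\[
v_{s,N}=v+s\,\Delta(|x|^{2N}u).
\]
The Taylor series of $v_{s,N}$ and $v$ agree up to degree $2N-3$, and $s^{-1}v_{s,N}\to\Delta(|x|^{2N}u)$ as $s\to\infty$. The map $u\mapsto\Delta(|x|^{2N}u)$ commutes with $O(d)$. It is injective on formal series, because no nonzero harmonic polynomial is divisible by $|x|^2$.

\begin{proposition}\label{prop:virtual}
Let $I$ be an open interval. For each $g\in\cG$ let $p^g$ and $\tilde p^g$ be smooth solutions on $I\times B$ of \eqref{adjoint} without the source term, along $X^g$ and $\tilde X^g$ respectively. Assume that they are continuous under needle variations as in Lemma~\ref{lem:reg}(d), and that $\int\eta p_3^g\,dx=\int\eta\tilde p_3^g\,dx$ on $I$. Then
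\begin{equation}\label{key}
\begin{aligned}
&\int_{|x|=r}\bigl(p_1-s|x|^{2N}\Delta p_2\bigr)\,P(v_{s,N},w)\\
&\qquad=\int_{|x|=r}\bigl(\tilde p_1-s|x|^{2N}\Delta\tilde p_2\bigr)\,P(\tilde v_{s,N},\tilde w)
\end{aligned}
\end{equation}
for all $g\in\cG$, $t\in I$, $P\in\cF$, $0<r<r_0$, and all $s$, $N$.
\end{proposition}

\begin{proof}
For a field $Y$ with coefficients in $C_c^\infty(B)$ put
\[
\Lambda_Y(g,t)=\int_B\bigl(p^g\cdot Y(X^g)-\tilde p^g\cdot Y(\tilde X^g)\bigr)(t,x)\,dx .
\]
Let $\cN$ be the space of those $Y$ for which $\Lambda_Y$ vanishes on $\cG\times I$. By assumption $\eta\partial_w\in\cN$. For $Y\in\cN$, differentiation in $t$ gives
\[
\Lambda_{[f,Y]}(g,t)+g(t)\,\Lambda_{[\eta\partial_w,Y]}(g,t)=0 .
\]
Insert a needle variation at $t$ and let $n\to\infty$. We obtain the same identity with $g(t)+\vartheta(0)$ in place of $g(t)$, so both terms vanish. Thus $f$ and $\eta\partial_w$ belong to
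\[
\mathfrak n=\{\text{fields }Y\text{ on }B:\ [Y,\cN]\subset\cN\}.
\]
By the Jacobi identity $\mathfrak n$ is a Lie algebra, and $\cN\cap\mathfrak n$ is an ideal in it. The identities
\[
[\eta\partial_w,f]=\eta\partial_v,\qquad[\eta\partial_v,f]=\eta\partial_u,\qquad[\eta^k\partial_u,[\eta\partial_u,f]]=2\eta^{k+1}\partial_u
\]
show that this ideal contains $\eta^k\partial_u$ for all $k\ge1$. By \eqref{eta}, every radial $F\in C_c^\infty(B_*)$ is a smooth function of $\eta$, and hence a $C^\infty$ limit of polynomials in $\eta$ without constant term. Passing to the limit in $\Lambda$, we find $F\partial_u\in\cN\cap\mathfrak n$.

Near any compact subset of $B_*$, each element of $\fg$ therefore coincides with an element of $\mathfrak n$; it suffices to cut off the radial functions from which it is built. So brackets with $\fg$ preserve the space of elements of $\cN$ that are compactly supported in $B_*$. By Lemma~\ref{lem:lie}, $\cN$ contains
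\[
\tfrac12[F\partial_u,u^2\partial_u]=Fu\,\partial_u\quad\text{and}\quad[P\partial_u,Fu\,\partial_u]=FP\,\partial_u .
\]
Let $W_N=\Delta(|x|^{2N}u)\partial_v\in\fg$. The operator $e^{sW_N}$ is the substitution $v\mapsto v_{s,N}$. Writing $P_s=P(v_{s,N},w)$, we get
\[
e^{sW_N}(FP\partial_u)e^{-sW_N}=FP_s\,\partial_u-s\,\Delta(|x|^{2N}FP_s)\,\partial_v .
\]
The left side is a finite sum of iterated brackets with $W_N$, so this field lies in $\cN$. We integrate by parts and use that $F$ is arbitrary to obtain \eqref{key}.
\end{proof}

\subsection{A rigidity property of Laplacian algebras}\label{sec:rigid}
Following \cite{MR}, we call a subalgebra of $\R[[x]]$ \emph{Laplacian} if it contains $1$ and $|x|^2$ and is closed under $\Delta$. We use the same term for subalgebras of $\R[[x]]^2$ that contain $(1,1)$ and $(|x|^2,|x|^2)$, with componentwise operations.

\begin{lemma}\label{lem:rigid}
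Let $d\in\{2,3\}$.
\begin{enumerate}
\item[(a)] Let $\cA\subset\R[[x]]^2$ be Laplacian, with $\varphi(0)=\tilde\varphi(0)$ for all $(\varphi,\tilde\varphi)\in\cA$. Then there is $Q\in O(d)$ such that $\tilde\varphi\circ Q=\varphi$ for all $(\varphi,\tilde\varphi)\in\cA$.
\item[(b)] Let $\cB\subset\R[[x]]$ be Laplacian with stabilizer $\Gamma$, and let $m$ be a $\Gamma$-invariant formal series. If $\int_\Sp(m\varphi)(r\omega)\,d\omega=0$ in $\R[[r]]$ for all $\varphi\in\cB$, then $m=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Laplacian algebra is closed under
\[
(\varphi,\chi)\mapsto2\nabla\varphi\cdot\nabla\chi=\Delta(\varphi\chi)-\varphi\Delta\chi-\chi\Delta\varphi,
\]
and hence under $x\cdot\nabla$. Polynomials in $x\cdot\nabla$ isolate any homogeneous component of an element, up to an error of arbitrarily high order. The span of these components is thus again a Laplacian algebra, and it satisfies the same hypotheses. So we may assume that $\cA$ and $\cB$ are graded algebras of polynomials.

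(a) \emph{Step 1.} The mean over $\Sp$ of a homogeneous polynomial $\varphi$ is zero if its degree is odd, and a fixed multiple of $\Delta^k\varphi$ if its degree is $2k$. Hence the two components of a pair in $\cA$ have the same moments on $\Sp$, and therefore the same range on $\Sp$. Given $x\in\Sp$, apply this to finite sums $\sum_i(\varphi_i-\varphi_i(x))^2$. By compactness there is $\tilde x\in\Sp$ with
\[
\varphi(x)=\tilde\varphi(\tilde x)\quad\text{for all }(\varphi,\tilde\varphi)\in\cA .
\]
We call such a point a \emph{partner} of $x$. The linear space $E_x=\{\nabla\varphi(x):(\varphi,\tilde\varphi)\in\cA\}$ contains $x$. Put $\Sp'=\{x\in\Sp:\dim E_x\ge d-1\}$.

If $\Sp'$ is empty, then $d=3$ and $E_x=\R x$ for all $x$. Every $\varphi$ is then constant on $\Sp$, and $\tilde\varphi$ equals the same constant there. By homogeneity $\varphi=\tilde\varphi$. It remains to prove the following.
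\begin{itemize}
\item[$(*)$] If $x\in\Sp'$ and $\tilde x$ is a partner of $x$, then (a) holds with some $Q$ such that $Qx=\tilde x$.
\end{itemize}

\emph{Step 2.} The vectors $\nabla\varphi(x)$ have the same inner products as the vectors $\nabla\tilde\varphi(\tilde x)$. So some $Q\in O(d)$ maps each $\nabla\varphi(x)$ to $\nabla\tilde\varphi(\tilde x)$, and in particular $x$ to $\tilde x$. Replacing $\tilde\varphi$ by $\tilde\varphi\circ Q$, we may assume that $Q$ is the identity.

Regard $\varphi$ and $\chi$ as multiplication operators. Commuting $\chi$ $k$ times with $\Delta$ gives an operator of order $k$ with principal symbol $2^k\nabla^k\chi(\xi,\dots,\xi)$, where $\xi$ stands for $\nabla$. Commuting the result $k$ times with $\varphi$ gives multiplication by
\[
\pm2^kk!\,\nabla^k\chi(\nabla\varphi,\dots,\nabla\varphi).
\]
These commutators preserve $\cA$, so $\cA$ is closed under this operation. By Taylor's formula,
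\[
\chi\bigl(x+\nabla\varphi(x)\bigr)=\tilde\chi\bigl(x+\nabla\tilde\varphi(x)\bigr).
\]
Hence $\chi=\tilde\chi$ on $E_x$ for all $(\chi,\tilde\chi)\in\cA$. This proves $(*)$ if $\dim E_x=d$.

\emph{Step 3.} Let $E_x$ be a hyperplane with unit normal $\nu$. On $E_x$ the tangential derivatives of $\chi$ and $\tilde\chi$ agree, and $\nabla\varphi\cdot\nabla\chi=\nabla\tilde\varphi\cdot\nabla\tilde\chi$. Thus $\partial_\nu\varphi\,\partial_\nu\chi=\partial_\nu\tilde\varphi\,\partial_\nu\tilde\chi$ on $E_x$. The polynomials on $E_x$ form an integral domain, so $\partial_\nu\tilde\chi=\pm\partial_\nu\chi$ on $E_x$, with one sign for all pairs. Composing $Q$ with the reflection in $E_x$ if necessary, we may take the sign to be $+$.

Now $\chi-\tilde\chi$ and all its iterated Laplacians have zero Cauchy data on $E_x$. If $\chi\ne\tilde\chi$, the last nonzero one among them is a harmonic polynomial with zero Cauchy data, which is impossible. This proves $(*)$.

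(b) Each homogeneous component of $m$ is $\Gamma$-invariant and orthogonal to $\cB$ in $L^2(\Sp)$. It suffices to show that $\cB$ is dense in the $\Gamma$-invariant part of $L^2(\Sp)$. Apply the above to $\cA=\{(\varphi,\varphi):\varphi\in\cB\}$. If $\Sp'$ is empty, then $\Gamma=O(d)$ and density is trivial. Otherwise $\Sp'$ is the complement of a proper algebraic subset of $\Sp$, so it is open and has full measure. It is $\Gamma$-invariant. By $(*)$, the points that $\cB$ does not separate from a given $x\in\Sp'$ are exactly those of $\Gamma x$. By the Stone--Weierstrass theorem, the uniform closure of $\cB$ contains all continuous invariant functions that vanish outside $\Sp'$. These are dense.
\end{proof}

\begin{remark}
Part (a) is false for $d=16$. There are two quartic forms $F,\tilde F$ on $\R^{16}$ that are not orthogonally equivalent but satisfy $|\nabla F|^2=|\nabla\tilde F|^2=16|x|^6$ and $\Delta F=\Delta\tilde F=\mathrm{const}\,|x|^2$. They define the two isoparametric families with multiplicities $(4,3)$ in \cite{FKM}.
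\end{remark}

We also need a standard fact about stabilizers.

\begin{lemma}\label{lem:stab}
Let $\xi_n\to\xi$ coefficientwise, where $\xi_n$ and $\xi$ are finite tuples of $\Gamma$-invariant formal series. If $\xi$ has stabilizer $\Gamma$, then so does some finite truncation of $\xi$, and so does $\xi_n$ for large $n$.
\end{lemma}

\begin{proof}
Descending chains of closed subgroups of $O(d)$ terminate, which gives the truncation. By the slice theorem \cite[Chapter II]{Bredon}, for large $n$ the stabilizer of the truncated $\xi_n$ is conjugate to a subgroup of $\Gamma$. It also contains $\Gamma$. Comparing dimensions and numbers of components, we see that it equals $\Gamma$.
\end{proof}

\subsection{Uniqueness of the wave near the loudspeaker}

\begin{proposition}\label{prop:wave}
After an orthogonal transformation of the second configuration, $u^g=\tilde u^g$ on $\R\times B$ for all $g\in\cG$. Moreover, there are a closed subgroup $\Gamma\subset O(d)$ and a signal $g^\circ\in\cG$ such that all $u^g$ are $\Gamma$-invariant in $B$, and $jX^{g^\circ}(t)$ has stabilizer exactly $\Gamma$ for every $t$.
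\end{proposition}

\begin{proof}
\emph{Step 1: one signal and one time.} Fix $t_0$ and take $\zeta$ from Lemma~\ref{lem:nonzero}. By \eqref{gradient} and \eqref{equal}, the adjoint states for $(\mu,\zeta)$ and $(\tilde\mu,\zeta)$ satisfy the hypotheses of Proposition~\ref{prop:virtual} on an interval around $t_0$. Dividing \eqref{key} by $r^{d-1}$ and letting $r\to0$, we get
\[
p_1\,P(v_{s,N},w)=\tilde p_1\,P(\tilde v_{s,N},\tilde w)\quad\text{at }(t_0,0).
\]
The choice $P=1$ gives $p_1(t_0,0)=\tilde p_1(t_0,0)$. Along the segment $\theta g$, $0\le\theta\le1$, this factor is analytic in $\theta$ and nonzero at $\theta=0$. We may cancel it for all but finitely many $\theta$. By continuity,
\[
P(v_{s,N},w)(t_0,0)=P(\tilde v_{s,N},\tilde w)(t_0,0)\quad\text{for all }g\in\cG,\ P\in\cF .
\]
For fixed $g$, Lemma~\ref{lem:rigid}(a) yields $Q_{s,N}\in O(d)$ that matches the Taylor series of $v_{s,N}$ and $w$ with those of $\tilde v_{s,N}$ and $\tilde w$. An accumulation point $Q_N$ as $s\to\infty$ matches the series of $u$ and of $w$, and those of $v$ up to degree $2N-3$. Letting $N\to\infty$, we see that the compact set
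\[
\Theta(g,t_0)=\{Q\in O(d):\ j\tilde X^g(t_0)\circ Q=jX^g(t_0)\}
\]
is nonempty.

\emph{Step 2: all times.} The system \eqref{local} is $O(d)$-equivariant, so $Q\in\Theta(g,t_0)$ also matches all time derivatives at $t_0$. If $g$ is a trigonometric polynomial, analyticity shows that $\Theta(g,t)$ is independent of $t$. For the same reason the stabilizer of $jX^g(t)$ is then independent of $t$.

\emph{Step 3: all signals.} Let $g_1,\dots,g_k\in\cG$. Take $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Extend
\[
\sum_{i=1}^k\chi\bigl((t-4in)/n\bigr)\,g_i(t-4in)
\]
with period $4kn$, and let $g^{(n)}$ be a Fej\'er mean within uniform distance $1/n$ of it. These trigonometric polynomials lie in $\cG$ and are bounded in $C_b^\infty$. By Lemma~\ref{lem:reg}(c),
\begin{equation}\label{concat}
jX^{g^{(n)}}(4in)\to jX^{g_i}(0),\qquad i=1,\dots,k,
\end{equation}
and the same holds with tildes. By Step 2, any accumulation point of a sequence $Q_n\in\Theta(g^{(n)},0)$ lies in all $\Theta(g_i,0)$. By compactness one $Q$ lies in all $\Theta(g,0)$, $g\in\cG$, and by translation invariance in all $\Theta(g,t)$. We transform the second configuration so that $Q$ is the identity.

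Let $\Gamma$ be the common stabilizer of all $jX^g(0)$, $g\in\cG$. It is already the common stabilizer for finitely many $g_1,\dots,g_k$. By \eqref{concat}, Lemma~\ref{lem:stab} and Step 2, we can take $g^\circ=g^{(n)}$ with $n$ large.

\emph{Step 4: from Taylor series to $B$.} Let $g\in\cG$ be a trigonometric polynomial and expand $u^{\theta g}=\sum_{n\ge1}\theta^nu_n$, $|\theta|\le1$. By Duhamel's formula each $u_n$ is a trigonometric polynomial in $t$, and $u_n-\tilde u_n$ is flat. If $u_k=\tilde u_k$ in $B$ for $k<n$, then
\[
(\partial_t^2+\beta\partial_t-\Delta)(\partial_t+1)(u_n-\tilde u_n)=0\quad\text{in }B .
\]
The Fourier coefficients of $u_n-\tilde u_n$ solve Helmholtz equations. They are thus analytic in $x$, and they vanish. Hence $u^g=\tilde u^g$ in $B$, and Lemma~\ref{lem:reg}(c) extends this to all $g\in\cG$. The same argument gives $u^g\circ Q=u^g$ in $B$ for $Q\in\Gamma$.
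\end{proof}

We keep this normalization from now on.

\subsection{Uniqueness of the domain}
Let $\psi\in H_0^1(\Omega)$ solve $-\Delta\psi=\eta$. It is positive in $\Omega$ and vanishes continuously on $\partial\Omega$. A constant signal $g=\epsilon$ produces the stationary solution $u=\epsilon\psi$.

\begin{proposition}\label{prop:domain}
$\Omega=\tilde\Omega$, and $\Omega$ is $\Gamma$-invariant.
\end{proposition}

\begin{proof}
We argue as in Schiffer's uniqueness proof for obstacles. By Proposition~\ref{prop:wave}, $\psi=\tilde\psi$ in $B$. The difference is harmonic, so it vanishes in the component $\Omega'$ of $\Omega\cap\tilde\Omega$ that contains $B$. A point $x\in\Omega\cap\partial\Omega'$ would lie on $\partial\tilde\Omega$ and satisfy $\psi(x)=0$, which is impossible. Hence $\Omega'=\Omega$, and by symmetry $\Omega'=\tilde\Omega$. The same argument applies to $\Omega$ and $Q\Omega$ for $Q\in\Gamma$.
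\end{proof}

\subsection{Uniqueness of $(c_0,b_0,\kappa)$}
We first show that the loudspeaker can imitate every $\Gamma$-invariant source in $B$. Put
\[
q_z=\frac{z^2+b_0z}{c_0^2},\qquad a=\frac{\kappa\psi}{c_0^2}.
\]

\begin{proposition}\label{prop:array}
Let $z,\lambda\ge0$ and let $V\in C_c^\infty(B)$ be $\Gamma$-invariant. Then the solutions $y,\tilde y\in H_0^1(\Omega)$ of
\begin{equation}\label{elliptic}
(-\Delta+q_z+\lambda a)\,y=V,\qquad(-\Delta+\tilde q_z+\lambda\tilde a)\,\tilde y=V
\end{equation}
coincide in $B$ and are $\Gamma$-invariant there.
\end{proposition}

\begin{proof}
Let $\E$ denote averaging over $\Gamma$. Take $\ell,\tilde\ell\in C_c^\infty(B)$ with $\E\ell=\E\tilde\ell$, and a nonzero $\zeta\ge0$. Let $p,\tilde p$ be the corresponding adjoint states. By Proposition~\ref{prop:wave}, $\ell(U^g)=\tilde\ell(\tilde U^g)$ for all $g\in\cG$. Hence $\bar p^g=\E(p^g-\tilde p^g)$ satisfies $\int\eta\bar p_3^g\,dx=0$ by \eqref{gradient}. Since $u^g=\tilde u^g$ is invariant in $B$, $\bar p^g$ solves \eqref{adjoint} without source on all of $\R\times B$. Proposition~\ref{prop:virtual} thus applies to the pair $(\bar p^g,0)$.

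Suppose that $jX^g(t)$ has stabilizer $\Gamma$. Choose $N$ so that its truncation at degree $2N-3$ has stabilizer $\Gamma$ as well. Consider the tuple formed by this truncation of $jv_{s,N}$, by $s^{-1}jv_{s,N}$ and by $jw$. Its limit as $s\to\infty$ has stabilizer $\Gamma$. By Lemma~\ref{lem:stab}, $(jv_{s,N},jw)$ has stabilizer $\Gamma$ for all large $s$. Then \eqref{key} and Lemma~\ref{lem:rigid}(b) show that $\bar p_1-s|x|^{2N}\Delta\bar p_2$ is flat for all large $s$. So $\bar p^g_1(t)$ is flat.

Now fix $t$ and a constant $\epsilon\in(-\rho,0]$. By Lemma~\ref{lem:stab}, the previous paragraph applies to $g=(1-\theta)\epsilon+\theta g^\circ$ for $\theta$ close to $1$. The Taylor coefficients of $\bar p_1^g(t)$ are analytic in $\theta\in[0,1]$, so they also vanish for $g=\epsilon$.

Let $g=\epsilon$. As $\bar p_1=\partial_t^2\bar p_3$ and $\bar p$ vanishes for large $t$, also $\bar p_3(t)$ is flat for all $t$. For $z>0$, the flat function $\pi=\int_\R e^{zt}\bar p_3\,dt$ satisfies, by \eqref{adjoint},
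\[
(-\Delta+z^2+\beta z+\lambda\psi)\,\pi=0\quad\text{in }B,\qquad\lambda=-\frac{2\epsilon z^2}{1+z}.
\]
A solution of such an equation that is flat at one point vanishes identically \cite{Aronszajn}. So $\pi=0$.

The linearization $\cL_t$ at $g=\epsilon$ does not depend on $t$, and the first component of $(z-\cL_t)^{-1}(0,0,V)$ is $y/(1+z)$, with $y$ from \eqref{elliptic}. Therefore \eqref{defp} gives
\[
0=\int_B\pi V\,dx=\frac1{1+z}\Bigl(\int_\R e^{zs}\zeta(s)\,ds\Bigr)\int_B(\ell y-\tilde\ell\tilde y)\,dx .
\]
Taking $\ell=\tilde\ell$ shows $y=\tilde y$ in $B$. Taking $\tilde\ell=0$ and $\E\ell=0$ shows invariance. This proves the claim for $z>0$ and small $\lambda\ge0$. It extends to all $\lambda\ge0$ by analyticity, and to $z=0$ by continuity.
\end{proof}

If $\Gamma$ is trivial, Proposition~\ref{prop:array} provides full local data. If $\Gamma=O(d)$, it provides only radial sources, and we do not yet know that the media are symmetric. The following argument treats all cases at once.

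\begin{proposition}\label{prop:global}
$a=\tilde a$ and $q_z=\tilde q_z$ in $\Omega$ for all $z\ge0$.
\end{proposition}

\begin{proof}
Let $M$ be the disjoint union of two copies of $\Omega$. We write $a$ and $q_z$ for the functions on $M$ given by the first configuration on one copy and by the second on the other. The group $G=\Gamma\times\mathbb Z_2$ acts on $M$, with $\mathbb Z_2$ exchanging the copies. In this proof, invariance and the average $\E$ refer to $G$. It suffices to show that $a$ and $q_z$ are invariant.

Let $H_z=a^{-1}(-\Delta+q_z)$ be the positive self-adjoint operator in $L^2=L^2(M,a\,dx)$ with form domain $H_0^1(M)$. Let $\PP_z$ be the orthogonal projection onto the closed span of
\[
\{(H_z+\lambda)^{-1}V:\ \lambda\ge0,\ V\in C_c^\infty(B\sqcup B)\text{ invariant}\}.
\]
By the resolvent identity, $\PP_z$ commutes with $H_z$. Its range contains each such $V=\lim_{\lambda\to\infty}\lambda(H_z+\lambda)^{-1}V$. Since $a=\psi$ in $B\sqcup B$, Proposition~\ref{prop:array} shows that all elements of the range are invariant in $B\sqcup B$. Hence $\PP_z=\E$ on $L^2(B\sqcup B)$.

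Let $O\supset B\sqcup B$ be the largest invariant open set such that, for all $z\ge0$, the functions $a$, $q_z$ are invariant in $O$ and $\PP_z=\E$ on $L^2(O)$. By the principal orbit theorem \cite[Chapter IV]{Bredon}, the union $M'$ of the principal orbits is open and dense, these orbits are mutually diffeomorphic, and $M'/G$ is connected. So it is enough to show that every $x_*\in M'\cap\overline O$ lies in $O$. We may assume that $x_*$ is not one of the two origins.

The orbits near $Gx_*$ form a smooth family of compact submanifolds, so their tubular neighborhoods have a uniform radius. We can thus choose $x_1\in O$ near $x_*$ and $R>0$ as follows. Let $\dist$ be the distance to $Gx_1$ in the metric $a\,dx^2$, and let $T_s=\{\dist<s\}$. Then $x_*\in T_R$, the set $T_{3R}$ is relatively compact in $M'$ and avoids the origins, and $\dist$ is smooth in $T_{3R}\setminus Gx_1$. Fix $\delta\in(0,R)$ with $T_\delta\subset O$. For $s\le\delta$ the set $T_s$ is invariant, so $\PP_z$ commutes with multiplication by $1_{T_s}$.

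\emph{Step 1: $\PP_z$ commutes with functions of $\dist$.} For $y\in L^2$ and $\delta<s<3R$ we have
\[
y=0\text{ in }T_s\quad\Longleftrightarrow\quad\frac{\sin(t\sqrt{H_z})}{\sqrt{H_z}}\,y=0\text{ in }T_\delta\text{ for }|t|<s-\delta .
\]
The forward implication is finite speed of propagation. The converse is Tataru's theorem \cite{Tataru}, \cite[Chapter 3]{KKL}: a finite energy solution of a wave equation with smooth time independent coefficients that vanishes in $(-t_0,t_0)\times T_\delta$ vanishes wherever $|t|+\operatorname{dist}(x,T_\delta)<t_0$. The condition on the right is preserved by $\PP_z$. Being self-adjoint, $\PP_z$ therefore commutes with $1_{T_s}$ for all $s<3R$. It then commutes with $m=m_0(\dist)$ for every $m_0\in C_c^\infty(0,3R)$.

\emph{Step 2: transport of $\PP_z$.} Choose $m_0=0$ on $[0,\delta/2]$ and $m_0'>0$ on $(\delta/2,2R]$. On the domain of $H_z$, the projection $\PP_z$ commutes with
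\[
D=[H_z,m]=-a^{-1}(2\nabla m\cdot\nabla+\Delta m).
\]
This operator is skew-symmetric and independent of $z$. It generates the unitary group $e^{tD}y=J_t\cdot(y\circ\Phi_t)$, where $\Phi_t$ is the flow of $-2a^{-1}\nabla m$ and $J_t>0$ is smooth. The space $C_c^\infty(M)$ is a core of the generator, hence so is the domain of $H_z$. Thus $\PP_z$ commutes with $e^{tD}$.

Along the flow, $\frac{d}{dt}\dist=-2m_0'(\dist)$. So the flow fixes $T_{\delta/2}$ pointwise, and $\Phi_t(T_R)=T_s$ with $s<\delta$ for a fixed large $t$. It follows that
\[
\PP_z=\PP:=e^{tD}\,\E\,e^{-tD}\quad\text{on }L^2(T_R),\quad\text{for all }z\ge0 .
\]
This formula also defines $\PP$ on $C^\infty(T_R)$. There $\PP$ commutes with the differential operators $H_z$, as one sees by cutting off with functions of $\dist$. Call the preimages under $\Phi_t$ of the orbits in $T_s$ \emph{leaves}. Then $\PP y=y$ if and only if $y/J_t$ is constant on leaves.

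\emph{Step 3: the leaves are the orbits.} Let $y$ be a $\Gamma$-invariant harmonic function on $\R^d\setminus\{0\}$, placed on both copies. Then $\PP y-y$ is harmonic in $T_R$ and vanishes in $T_{\delta/2}$, which meets every component of $T_R$. So $\PP y=y$. The choice $y=1$ shows that $J_t$ is constant on leaves. Thus $\PP y=y$ simply means that $y$ is constant on leaves.

Taking for $y$ the fundamental solution $y_0$ of the Laplacian, we see that $|x|$ is constant on leaves. So is every $\Gamma$-invariant harmonic polynomial. Together with $|x|^2$, these polynomials generate all $\Gamma$-invariant polynomials, and the latter separate orbits. Hence each leaf lies in an orbit. The leaf and the orbit are diffeomorphic closed manifolds, so they coincide.

In particular $T_R$ is invariant, and each $H_z$ preserves the smooth invariant functions on it. From
\[
H_0(y_0^2)=-2|\nabla y_0|^2/a,\qquad H_z1=q_z/a
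\]
we conclude that $a$ and $q_z$ are invariant in $T_R$. On $L^2(T_R)$, the operator $\PP$ is the orthogonal projection onto the invariant functions. As the weight $a$ is invariant, $\PP=\E$. Therefore $x_*\in T_R\subset O$.
\end{proof}

The polynomial $z\mapsto q_z$ determines $c_0$ and $b_0$. Since $\psi>0$, the function $a$ then determines $\kappa$. Propositions~\ref{prop:wave}, \ref{prop:domain} and \ref{prop:global} thus prove our main result.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, let $\eta$ satisfy \eqref{eta}, and let $(\Omega,c_0,b_0,\kappa,\mu)$ and $(\tilde\Omega,\tilde c_0,\tilde b_0,\tilde\kappa,\tilde\mu)$ satisfy {\rm(A1)--(A3)}. Let $\rho_0$, $\tilde\rho_0$ be their thresholds from Proposition~\ref{prop:forward}, and drive both by the same rich signal of amplitude $0<\rho\le\min\{\rho_0,\tilde\rho_0\}$. Suppose that the recordings \eqref{obs} agree for all $t>0$, or merely that $h(t)-\tilde h(t)\to0$ as $t\to\infty$. Then there is $Q\in O(d)$ such that
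\[
\tilde\Omega=Q\Omega,\qquad\tilde c_0\circ Q=c_0,\qquad\tilde b_0\circ Q=b_0,\qquad\tilde\kappa\circ Q=\kappa .
\]
\end{theorem}

\end{document}
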